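\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\stirl}{\mathrm{stirl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\lE}{\mathrm{g}}
\newcommand{\sa}{\mathrm{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds on Ehrhart coefficients via Pascal's rule]{Lower bounds on Ehrhart coefficients\\ via Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice polytopes, Ehrhart polynomial, Stirling numbers}
\subjclass[2020]{52B20, 52C07}

\begin{abstract}
We give a short proof of the theorem of Henk and Tagami which bounds the coefficients of the Ehrhart polynomial of a lattice polytope from below in terms of its volume. Two applications of Pascal's rule replace all the auxiliary results of the original proof, including an induction on the dimension. The same computation improves the bounds by a term counting boundary lattice points.
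\end{abstract}

\maketitle

\section{Introduction}
Write $\mathcal{P}^d$ for the family of $d$-dimensional convex polytopes in $\R^d$ with vertices in $\Z^d$, and put $\LE(S)=\#(S\cap\Z^d)$ for $S\subset\R^d$. By a theorem of Ehrhart \cite{Ehrhart}, every $P\in\mathcal{P}^d$ has a polynomial
\begin{equation*}
  \LE_P(z)=\sum_{r=0}^d \lE_r(P)\,z^r
\end{equation*}
such that $\LE_P(k)=\LE(k\,P)$ for all $k\in\N$. Its constant term is $1$ and its leading coefficient is the volume $\vol(P)$. For background we refer to \cite{BR}.

Betke and McMullen \cite[Theorem 6]{BM} estimated the remaining coefficients from above in terms of the volume, and Henk and Tagami \cite{HT} found corresponding estimates from below. To state the latter, let $\stirl(n,r)$ be the coefficient of $z^r$ in $z(z-1)\cdots(z-n+1)$, a Stirling number of the first kind. Let $C^d_{r,i}$ be the coefficient of $z^r$ in
\begin{equation*}
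  p_i(z)=d!\binom{z+i}{d}=(z+i)(z+i-1)\cdots(z+i-d+1),
\end{equation*}
and for $d\geq 3$ put
\begin{equation*}
  M_{r,d}=\min\{C^d_{r,i} : 1\leq i\leq d-2\}.
\end{equation*}

\begin{theorem}[{Henk and Tagami \cite[Theorem 1.1]{HT}}]\label{thm:main}
If $d\geq 3$, $1\leq r\leq d-1$ and $P\in\mathcal{P}^d$, then
\begin{equation*}
  \lE_r(P)\geq \frac{1}{d!}\left\{(-1)^{d-r}\stirl(d+1,r+1)+(d!\,\vol(P)-1)\,M_{r,d}\right\}.
\end{equation*}
\end{theorem}

For $r\in\{1,2,d-2\}$ the bound is attained for every volume \cite[Corollary 1.2]{HT}. Tsuchiya \cite{Tsuchiya} extended this to $r=3$, $d\geq 6$, and to all $r$ with $d-r$ even. He also determined the optimal bound for $r=d-3$, $d\geq 7$. We do not revisit these results on optimality.

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. Following Betke and McMullen, it writes $d!\,\LE_P$ as a non-negative combination of $p_0,\dots,p_d$. The difficulty is that the indices $0$ and $d-1$ lie outside the range defining $M_{r,d}$. Henk and Tagami discard the joint contribution of $p_0$ and $p_{d-1}$, which is non-negative, and then need to know that $M_{r,d}\leq 0$. Most of their work goes into this sign condition. It is proved by induction on $d$, using a recurrence and a reflection formula for the $C^d_{r,i}$, a case distinction, and explicit values of $M_{r,d}$ for the initial cases \cite[Proposition 2.1, Lemma 2.2]{HT}.

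We keep the expansion, but compare $p_{d-1}$ and $p_0$ with their neighbours $p_{d-2}$ and $p_1$. By Pascal's rule the two differences have the same coefficients up to sign, so the gain at one end pays for any loss at the other. Nothing about $M_{r,d}$ is used except its definition, and the facts needed from Ehrhart theory are the same as in \cite{HT}.

Differences of consecutive $p_i$ have been used before: for locating real roots in \cite[Section 4]{BDDPS}, and for evaluating $M_{d-2,d}$ in \cite[Proposition 2.1]{HT}. Closest to our argument is \cite[Section 2]{Tsuchiya}, where opposite terms of the expansion are paired and summed by parts in order to treat $r=d-3$. Our contribution is the observation that a single step at each end proves Theorem \ref{thm:main} for all $r$ and $d$ at once.

The proof gives a little more than the theorem, and the sign condition becomes a consequence. Below, $\bd\,P$ and $\inter\,P$ are the boundary and the interior of $P$.

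\begin{proposition}\label{prop:more}
Let $d\geq 3$ and $1\leq r\leq d-1$.
\begin{enumerate}
\item[{\rm i)}] The bound of Theorem \ref{thm:main} remains valid when
\begin{equation*}
  \frac{|\stirl(d-1,r)|}{(d-1)!}\,\bigl(\LE(\bd\,P)-(d+1)\bigr)
\end{equation*}
is added to its right-hand side. In particular, equality in Theorem \ref{thm:main} forces $P$ to be a simplex with no boundary lattice points other than its vertices.
\item[{\rm ii)}] {\rm(cf.~\cite[Lemma 2.2]{HT})} $M_{r,d}<0$, except that $M_{2,3}=0$.
\end{enumerate}
\end{proposition}

Section 2 contains the proof of Theorem \ref{thm:main}, followed by that of Proposition \ref{prop:more}.

\section{The lower bounds on $\lE_r(P)$}
Fix $P\in\mathcal{P}^d$, and let $(\sa_0,\dots,\sa_d)$ be its $h^\star$-vector, which is determined by
\begin{equation}\label{eq:expand}
  d!\,\LE_P(z)=\sum_{j=0}^d \sa_j\,p_{d-j}(z)
\end{equation}
(see \cite[Lemma 3.14]{BR}). We use two classical results. Stanley's non-negativity theorem states that $\sa_j\geq 0$ for all $j$ (\cite{Stanley}, \cite[Theorem 3.12]{BR}). Ehrhart--Macdonald reciprocity states that $\LE_P(-k)=(-1)^d\,\LE(\inter(k\,P))$ for all integers $k\geq 1$ (\cite[Theorem 4.1]{BR}).

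Putting $z=0,1,-1$ in \eqref{eq:expand} gives the familiar values $\sa_0=1$, $\sa_1=\LE(P)-(d+1)$ and $\sa_d=\LE(\inter\,P)$. Comparing leading coefficients, and recalling that $P$ has at least $d+1$ vertices, we get
\begin{equation}\label{eq:facts}
  \sum_{j=1}^d \sa_j=d!\,\vol(P)-1,\qquad \sa_1-\sa_d=\LE(\bd\,P)-(d+1)\geq 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Abbreviate $C_i=C^d_{r,i}$, $M=M_{r,d}$ and $s=|\stirl(d-1,r)|$. Pascal's rule $\binom{x+1}{d}-\binom{x}{d}=\binom{x}{d-1}$, applied with $x=z+d-2$ and with $x=z$, gives
\begin{equation*}
\begin{split}
  p_{d-1}(z)-p_{d-2}(z)&=d\cdot z(z+1)\cdots(z+d-2),\\
  p_1(z)-p_0(z)&=d\cdot z(z-1)\cdots(z-d+2).
\end{split}
\end{equation*}
The coefficient of $z^r$ is $d\,s$ in the first line and $\pm d\,s$ in the second. By the definition of $M$ we have $C_i\geq M$ for $1\leq i\leq d-2$. This includes $i=d-2$ and $i=1$ because $d\geq 3$, and so
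\begin{equation*}
  C_{d-1}\geq M+d\,s,\qquad C_0\geq M-d\,s.
\end{equation*}
Now take the coefficient of $z^r$ in \eqref{eq:expand}. Since $\sa_0=1$ and all $\sa_j\geq 0$,
\begin{equation}\label{eq:main}
  d!\,\lE_r(P)=C_d+\sum_{j=1}^d \sa_j\,C_{d-j}\;\geq\; C_d+M\sum_{j=1}^d \sa_j+d\,s\,(\sa_1-\sa_d).
\end{equation}
From $z\,p_d(z)=z(z+1)\cdots(z+d)$ we read off $C_d=(-1)^{d-r}\stirl(d+1,r+1)$. By \eqref{eq:facts}, the second term on the right of \eqref{eq:main} equals $(d!\,\vol(P)-1)\,M$ and the third is non-negative.
\end{proof}

To obtain the proposition we simply keep the third term.

\begin{proof}[Proof of Proposition \ref{prop:more}]
The inequality in i) is \eqref{eq:main} combined with \eqref{eq:facts}. The polynomial $z(z+1)\cdots(z+d-2)$ has positive coefficients in degrees $1,\dots,d-1$, so $s>0$. Hence equality in Theorem \ref{thm:main} implies $\LE(\bd\,P)=d+1$. Then $P$ has exactly $d+1$ vertices and no further boundary lattice points.

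For ii), suppose that $M_{r,d}\geq 0$, and apply i) to the cube $[0,k]^d$, $k\geq 1$, whose Ehrhart polynomial is $(k\,z+1)^d$. As $C_d>0$, we find
\begin{equation*}
  d!\binom{d}{r}k^r\geq d\,s\,\bigl((k+1)^d-(k-1)^d-(d+1)\bigr).
\end{equation*}
The right-hand side is a polynomial in $k$ of degree $d-1$ with positive leading coefficient, so letting $k\to\infty$ shows that $r=d-1$. In that case $C^d_{d-1,i}=d\,i-\binom{d}{2}$, and thus $M_{d-1,d}=-d(d-3)/2$. This is negative for $d\geq 4$ and zero for $d=3$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDDPS}
M.~Beck, J.~A.~De Loera, M.~Develin, J.~Pfeifle, and R.~P.~Stanley, \emph{Coefficients and roots of Ehrhart polynomials}, Contemp. Math. \textbf{374} (2005), 15--36; arXiv:math/0402148.

\bibitem{BR}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, Undergraduate Texts in Mathematics, Springer, New York, 2007.

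\bibitem{BM}
U.~Betke and P.~McMullen, \emph{Lattice points in lattice polytopes}, Monatsh. Math. \textbf{99} (1985), 253--265.

\bibitem{Ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

\bibitem{HT}
M.~Henk and M.~Tagami, \emph{Lower bounds on the coefficients of Ehrhart polynomials}, European J. Combin. \textbf{30} (2009), 70--83; arXiv:0710.2665.

\bibitem{Stanley}
R.~P.~Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem{Tsuchiya}
A.~Tsuchiya, \emph{Best possible lower bounds on the coefficients of Ehrhart polynomials}, European J. Combin. \textbf{51} (2016), 297--305; arXiv:1501.02138.

\end{thebibliography}

\end{document}
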